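\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Sinfty}{S_\infty}
\newcommand{\btw}[3]{{#1}{-}{#2}{-}{#3}}
\DeclareMathOperator{\lin}{line}

\title{A Short Proof of the Density of\\ Iterated Line Segment Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Take a finite set $S$ in the plane, add every point where two segments spanned
by the set cross, and repeat forever. Gr\"une and Kamali proved that, unless $S$
is exceptional, the resulting set is dense in the intersection of the closed half
planes that miss at most one point of $S$. We give a short, self-contained proof
of the full theorem. It works with the closure of the limit set, where two local
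observations replace all explicit approximation: a certain segment cannot have a
gap, and a disc of limit points can be enlarged. The list of exceptions is
obtained along the way.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S=S_1$ be a finite subset of the Euclidean plane. For $i\ge1$, let $L_i$
consist of the segments that join two distinct points of $S_1\cup\dots\cup S_i$,
and put
\[
  S_{i+1}:=\{x : l\cap l'=\{x\}\text{ for some } l,l'\in L_i\},
  \qquad
  \Sinfty:=\bigcup_{i\ge1}S_i .
\]
The question is where the limit set $\Sinfty$ is dense.

For lines in place of segments, Ismailescu and Radoi\v{c}i\'{c}~\cite{IR} and,
independently, Hillar and Rhea~\cite{HR} showed that the limit set is either
finite or dense in the plane. The segment version is tied to the dilation of
graphs. A finite plane graph is \emph{dilation-free} if any two of its vertices
are joined by a straight path, and $S$ is an \emph{exceptional configuration} if
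it is contained in the vertex set of such a graph. Eppstein~\cite{Epp} listed
these graphs. Proofs of the classification are given by Dujmovi\'c, Eppstein,
Suderman and Wood~\cite{DESW} and, in the language of lattices, by
Card\'o~\cite{Car24}. For all other starting sets, Gr\"une and Kamali~\cite{GK}
answered the question completely.

\begin{theorem}[Gr\"une and Kamali]\label{thm:main}
Suppose that the finite set $S$ is not exceptional. Then the region $K(S)$ has
nonempty interior, and $\Sinfty$ is dense in it. More precisely, the closure of
$\Sinfty$ is $S\cup K(S)$.
\end{theorem}

\begin{definition}
The \emph{candidate} $K(S)$ is the set of points common to all closed half planes
$H$ with $|S\setminus H|\le1$.
\end{definition}

The proof in~\cite{GK} has three parts. First, an induction on fractions and a
projective transformation show that a certain five-point configuration generates
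a dense subset of a triangle. Next, this configuration is found in $\Sinfty$ by
going through eleven cases. Finally, the vertices of $K(S)$ are located, and
density is carried to each of them with visibility cones and convergent zigzag
sequences. Klein and Kutz~\cite{KK} gave another argument for five points in
convex position. They subdivide a segment repeatedly and control the ratio of
each subdivision by a zigzag sequence. For general $S$ they deduce density in
some region of positive area, but not in all of $K(S)$.

We keep the three-part plan and the five-point configuration of~\cite{GK}, but
we work in the closure $X$ of $\Sinfty$. To show that a segment lies in $X$, it is
then enough to find \emph{some} point of $X$ between any two on the segment, and
this takes two crossings. To pass from a triangle to $K(S)$, we apply the
definition of $K(S)$ to a tangent of a disc contained in $X$. The middle part
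comes from repeated use of one observation about collinear triples. No projective
transformation, ratio estimate or zigzag sequence is needed, and neither is any
information about the vertices of $K(S)$.

Several other ingredients are borrowed as well. Subdividing a segment by
crossings is the method of~\cite{KK}, and a related subdivision of the five-point
configuration appears in~\cite{Car26}, where density is quoted from~\cite{GK}.
Hillar and Rhea~\cite{HR} already pass to the closure in the problem for lines,
and they argue with a largest \emph{empty} disc. Our disc is full instead, and it
is chosen as in the usual proof of Hopf's strong maximum principle. The
observation about collinear triples is due to Card\'o~\cite{Car24}. Everything we
need is proved below, except for Esther Klein's remark that five points with no
three collinear include the vertices of a convex quadrilateral~\cite{ES}.

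Section~\ref{sec:stable} describes the exceptional configurations and collects
three basic facts. Section~\ref{sec:fork} treats the five-point configuration,
and Section~\ref{sec:triangle} finds it in the limit set of every non-exceptional
$S$. Section~\ref{sec:candidate} extends density to $K(S)$.

\section{Exceptional configurations and stable sets}\label{sec:stable}

We write $pq$ for the closed segment from $p$ to $q$, and $\btw{p}{x}{q}$ if $x$
lies on it strictly between $p$ and $q$. The \emph{sides} of a line are the two
open half planes it bounds. Two segments \emph{cross} if they are not parallel
and share a point that is an endpoint of neither.

Following~\cite{KK}, we call a set $X$ \emph{stable} if $x\in X$ whenever two
segments with endpoints in $X$ have $x$ as their only common point. It suffices
to check this for segments that cross, since otherwise $x$ is an endpoint. By
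construction, $\Sinfty$ is the smallest stable set containing $S$.

The exceptions are of two kinds, shown in Figure~\ref{fig:exceptions}.
\begin{itemize}
\item A set is \emph{thin} if some line has at most one point of the set on each
  side. This combines types (i)--(iii) of~\cite{GK}.
\item A \emph{pinwheel} consists of three non-collinear points $a,b,c$ and three
  points $a',b',c'$ with $\btw{a}{b}{a'}$, $\btw{b}{c}{b'}$ and $\btw{c}{a}{c'}$.
  This is type (iv) of~\cite{GK}.
\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
  \draw (-6.5,0.4)--(-2.5,0.4);
  \foreach \x/\y in {-6.1/0.4,-5.4/0.4,-4/0.4,-3/0.4,-4.8/1.5,-4.3/-0.6}
    \fill (\x,\y) circle (1.6pt);
  \draw (0,0)--(2,0) (1,0)--(0,1.6) (0.5,0.8)--(-0.5,-0.8);
  \fill (0,0) circle (1.6pt) node[left] {$a$};
  \fill (1,0) circle (1.6pt) node[below] {$b$};
  \fill (0.5,0.8) circle (1.6pt) node[right] {$c$};
  \fill (2,0) circle (1.6pt) node[right] {$a'$};
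  \fill (0,1.6) circle (1.6pt) node[left] {$b'$};
  \fill (-0.5,-0.8) circle (1.6pt) node[left] {$c'$};
\end{tikzpicture}
\caption{A thin set and a pinwheel.}\label{fig:exceptions}
\end{figure}

The following facts are known in substance; compare~\cite{HR} for the first
and~\cite{GK} for the other two.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{it:closure} The closure of a stable set is stable.
\item\label{it:inside} $\overline{\Sinfty}\subseteq S\cup K(S)$.
\item\label{it:finite} If $S$ is thin or $\Sinfty$ is finite, then $S$ is
  exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:closure}. Crossing segments still cross after a small perturbation of
their endpoints, and the crossing point moves continuously.

\ref{it:inside}. Let $H$ be a closed half plane with $|S\setminus H|\le1$. Two
crossing segments spanned by $S\cup H$ have four distinct endpoints, so one of
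the segments lies in $H$. Hence the closed set $S\cup H$ is stable and contains
$\overline{\Sinfty}$. Now intersect over all $H$.

\ref{it:finite}. If $S$ is thin with respect to a line $\ell$, the only point
that can ever be added is the intersection of $\ell$ with the segment joining the
two points off $\ell$, if there are two. So $\Sinfty$ is finite in both cases.
Join two points of $\Sinfty$ by an edge whenever no third one lies between them.
By stability no two edges cross, and the resulting plane graph is dilation-free.
\end{proof}

\section{A five-point special case}\label{sec:fork}

A \emph{fork} consists of three non-collinear points $A,B,C$ and two points $D,E$
with $\btw{A}{D}{B}$ and $\btw{A}{E}{C}$. Let $F$ be the point where the
diagonals of the convex quadrilateral $BDEC$ cross; see Figure~\ref{fig:fork}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.1cm,y=1.3cm]
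  \fill[black!12] (-2,2)--(2,2)--(0,1.3333)--cycle;
  \draw[thick] (-4,0)--(0,4)--(4,0);
  \draw (-2,2)--(2,2);
  \draw (-4,0)--(0.5,2) (4,0)--(-1.5,2);
  \draw[dashed] (0,4)--(-0.4,1.6);
  \fill (0,4) circle (1.6pt) node[above] {$A$};
  \fill (-4,0) circle (1.6pt) node[left] {$B$};
  \fill (4,0) circle (1.6pt) node[right] {$C$};
  \fill (-2,2) circle (1.6pt) node[left] {$D$};
  \fill (2,2) circle (1.6pt) node[right] {$E$};
  \fill (0,1.3333) circle (1.6pt) node[below] {$F$};
  \fill (-1.5,2) circle (1.6pt) node[above] {$P$};
  \fill (0.5,2) circle (1.6pt) node[above] {$Q$};
  \fill (-0.4,1.6) circle (1.6pt) node[below] {$R$};
  \fill (-0.3333,2) circle (1.6pt) node[above left] {$R'$};
\end{tikzpicture}
\caption{Two crossings produce a point between $P$ and $Q$.}\label{fig:fork}
\end{figure}

\begin{lemma}\label{lem:fork}
A closed stable set $X$ that contains the fork $A,B,C,D,E$ contains the whole
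triangle $\triangle DEF$.
\end{lemma}

\begin{proof}
Let $P,Q$ be distinct points of $X\cap DE$, with $P$ the one nearer to $D$. The
points $B,P,Q,C$ lie in this order on the boundary of $BDEC$, and no three of
them are collinear. So $BQ$ and $CP$ cross in a point $R\in X$. Since $\lin(D,E)$
separates $A$ from $R$, it meets $AR$ in a point $R'$. Seen from $A$, the point
$R$ lies strictly between $B$ and $Q$, and strictly between $P$ and $C$. Hence
$\btw{D}{R'}{Q}$ and $\btw{P}{R'}{E}$, which gives $\btw{P}{R'}{Q}$. As the
crossing point of $AR$ and $DE$, the point $R'$ belongs to $X$.

It follows that $DE\subseteq X$. Indeed, as $X$ is closed, a point of
$DE\setminus X$ would have a nearest point of $X\cap DE$ in each direction, and
these two would have no point of $X$ between them.

Every $x\in\triangle DEF$ lies in both $\triangle BDE$ and $\triangle CDE$. So
$x$ lies on a segment from $B$ to a point of $DE$, and on a segment from $C$ to a
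point of $DE$. These two segments are not collinear, because $\lin(B,C)$ misses
$DE$. Thus $x\in X$.
\end{proof}

\section{Density in a triangle}\label{sec:triangle}

To obtain a triangle in which $\Sinfty$ is dense, it now suffices to find a fork.
The tool is Card\'o's observation~\cite[Section~4]{Car24}, for which we give a
proof without cases.

\begin{lemma}\label{lem:middle}
Let $Y$ be a stable set without a fork, and let $a,b,c\in Y$ satisfy
$\btw{a}{b}{c}$. If $p,q\in Y$ lie on the same side of $\ell=\lin(a,c)$, then
$b,p,q$ are collinear.
\end{lemma}

\begin{proof}
We may assume that $p$ is at least as far from $\ell$ as $q$. Suppose that
$q\notin\lin(b,p)$. This line separates $a$ from $c$, so it separates $q$ from
one of them, say from $c$. It therefore meets $cq$ in a point $x$ with
$\btw{c}{x}{q}$. The point $x$ is on the same side of $\ell$ as $p$ and closer to
$\ell$, so it lies on the segment $bp$. Hence $x\in Y$, and $\btw{c}{b}{a}$,
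$\btw{c}{x}{q}$ form a fork, a contradiction.
\end{proof}

The next lemma is a form of the known classification~\cite{Epp,DESW,Car24}.
Klein's remark and the final covering by three half planes are also used
in~\cite{Car24}.

\begin{lemma}\label{lem:classify}
A stable set $Y$ without a fork is thin or a pinwheel.
\end{lemma}

\begin{proof}
Assume that $Y$ is not thin. Call a line \emph{rich} if it contains at least
three points of $Y$. We claim:
\begin{quote}
$(*)$\quad A rich line contains exactly three points of $Y$, and each of its
sides contains at most two.
\end{quote}
Let $\ell$ be rich. As $Y$ is not thin, two points $p,q\in Y$ lie on one side of
$\ell$. By Lemma~\ref{lem:middle}, any point of $Y\cap\ell$ that lies between two
others is on $\lin(p,q)$. So there is only one such point, and $|Y\cap\ell|=3$.
Thus no line contains four points of $Y$. Three points of $Y$ on one side of
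$\ell$ would, by Lemma~\ref{lem:middle}, form such a line together with the
middle point of $Y\cap\ell$. This proves $(*)$.

A rich line exists. Indeed, four points always form a thin set: look from a
vertex of their convex hull at the other three, and take the line of sight to the
middle one. Subsets of thin sets are thin, so $Y$ has at least five points.
Either three of them are collinear, or by Klein's remark four of them form a
convex quadrilateral, whose diagonals span rich lines by stability.

So let $\btw{a}{b}{a'}$ be points of $Y$. Some side of $\lin(a,b)$ contains two
points of $Y$, and by Lemma~\ref{lem:middle} we can name them $c,b'$ so that
$\btw{b}{c}{b'}$. Now $\lin(b,c)$ separates $a$ from $a'$, and one of its sides
contains a second point $c'\in Y$. Exchanging the names $a$ and $a'$ if
necessary, we assume that this is the side of $a$. By Lemma~\ref{lem:middle},
$a$ and $c'$ lie on a common ray from $c$. If $\btw{c}{c'}{a}$ held, then
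$c,b',c'$ would be three points on one side of $\lin(a,b)$, contrary to $(*)$.
Hence $\btw{c}{a}{c'}$, and the six points form a pinwheel.

Consider the three rich lines bounding $\triangle abc$. Their sides facing the
triangle contain the pairs $\{c,b'\}$, $\{a,c'\}$ and $\{b,a'\}$, and by $(*)$ no
further point of $Y$. These three open half planes cover the plane, since every
point has a positive barycentric coordinate with respect to $a,b,c$. So $Y$ is
the pinwheel.
\end{proof}

\section{Density in the candidate}\label{sec:candidate}

It remains to pass from a triangle to all of $K(S)$. The local step is shown in
Figure~\ref{fig:disc}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
  \filldraw[fill=black!12] (0,-1.2) circle (1.2);
  \draw[dashed] (-3,0)--(3,0);
  \draw (-1.6,1.2)--(0.64,-0.48) (1,1.4)--(-0.4,-0.56);
  \fill (-1.6,1.2) circle (1.6pt) node[left] {$p$};
  \fill (1,1.4) circle (1.6pt) node[right] {$q$};
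  \fill (0,0) circle (1.6pt);
  \node at (-0.05,0.35) {$y$};
  \fill (0.64,-0.48) circle (1.2pt);
  \fill (-0.4,-0.56) circle (1.2pt);
  \node at (0,-1.5) {$\Delta$};
  \node at (2.5,-0.4) {$H$};
\end{tikzpicture}
\caption{Segments from $p$ and $q$ to the disc cross all around $y$.}
\label{fig:disc}
\end{figure}

\begin{lemma}\label{lem:disc}
Let $X\supseteq S$ be closed and stable, and let $\Delta\subseteq X$ be an open
disc. If a boundary point $y$ of $\Delta$ is an interior point of $K(S)$, then it
is an interior point of $X$.
\end{lemma}

\begin{proof}
Let $H\supset\Delta$ be the closed half plane bounded by the tangent at $y$.
Since $y$ is interior to $K(S)$, we have $K(S)\not\subseteq H$. By the definition
of $K(S)$, two distinct points $p,q\in S$ lie outside $H$. The rays from $p$ and
from $q$ through $y$ enter $\Delta$ immediately after $y$. So for some fixed
$\varepsilon>0$ the points
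\[
  p_x:=x+\varepsilon(x-p)\qquad\text{and}\qquad q_x:=x+\varepsilon(x-q)
\]
lie in $\Delta$ for $x=y$, and hence for all $x$ in an open neighborhood $N$ of
$y$. Every $x\in N\setminus\lin(p,q)$ is the only common point of the segments
$pp_x$ and $qq_x$, and therefore belongs to $X$. As $X$ is closed,
$N\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}.\ref{it:finite}, the stable set $\Sinfty$ is neither
thin nor a pinwheel, so by Lemma~\ref{lem:classify} it contains a fork. Its
closure $X$ is stable by Lemma~\ref{lem:basic}.\ref{it:closure}. Let $U$ be the
interior of $X$ and $W$ the interior of $K(S)$. Lemma~\ref{lem:fork} gives
$U\ne\emptyset$. By Lemma~\ref{lem:basic}.\ref{it:inside}, the nonempty open set
$U\setminus S$ lies in $K(S)$, so $U$ meets $W$.

Suppose that $W\not\subseteq U$. Being connected, $W$ then contains a boundary
point $w$ of $U$. Choose $r>0$ so that the open disc of radius $2r$ about $w$
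lies in $W$, and choose $z\in U$ with $|z-w|<r$. Let $y$ be a point outside $U$
nearest to $z$. Since $w\notin U$, we have $0<|y-z|\le|w-z|<r$, so $y\in W$. The
open disc of radius $|y-z|$ about $z$ lies in $X$ and has $y$ on its boundary.
Lemma~\ref{lem:disc} now gives $y\in U$, a contradiction.

Thus $\Sinfty$ is dense in the nonempty open set $W$, whose closure is $K(S)$
because $K(S)$ is closed and convex. Together with
Lemma~\ref{lem:basic}.\ref{it:inside}, this gives $X=S\cup K(S)$.
\end{proof}

\begin{remark}
The proof applies equally if ``exceptional'' is defined by the explicit list,
that is, as ``thin or a pinwheel''. It uses only that $\Sinfty$ is of neither
kind, and this holds whenever $S$ is of neither kind. Indeed, subsets of thin
sets are thin. So are proper subsets of a pinwheel, since each of them lacks a
point from one of the three pairs at the end of the proof of
Lemma~\ref{lem:classify}.
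\end{remark}

\end{document}
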